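# An exponentially deep pseudogap in the trapped two-dimensional Fermi gas at all temperatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the local density of states (LDOS) of a trapped two-dimensional Fermi gas with zero-range attraction, using neither the $T$-matrix nor the local density approximation. Let $\varepsilon_B$ be the two-body binding energy, and consider a region where the local chemical potential is at most $-(\frac12-c)\varepsilon_B$. In its interior we prove that the spectral weight in $|\omega|<c\varepsilon_B$ is at most $Ce^{-c\varepsilon_B/T}$. The constants are absolute, so the bound is uniform in temperature, atom number and trap shape. On the BEC side it covers the whole cloud, above, at and below the superfluid transition. At any other coupling it covers an outer part of the cloud.

## 1 Introduction

Atomic Fermi gases allow pairing to be followed continuously from the BCS to the BEC limit. In two dimensions, photoemission shows a split spectrum already in the normal state [1]. Watanabe, Tsuchiya and Ohashi [2] studied this splitting with a $T$-matrix theory and the local density approximation. At their transition temperature they found a dip in the LDOS. The dip spreads outward as the attraction grows, and on the BEC side it becomes a wide gap throughout the cloud.

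Later work has used improved $T$-matrix schemes [3,4], the virial expansion [5] and quantum Monte Carlo simulation [6]. These methods do not bound the exact LDOS of a large degenerate gas. Two recent rigorous results come closest. Goto [7] proved that the zero-range gas is stable. Grover [8] proved, for the attractive Hubbard model, a spin gap, an activated magnetization and spatial decay of the Green's function at all temperatures. His argument needs the on-site cost of an unpaired atom to exceed $1+\sqrt2$ times the norm of the hopping matrix, and this fails in the zero-range limit.

In this paper we prove an Arrhenius bound on the LDOS of the zero-range gas itself. The difficulty is that an unpaired atom costs a finite energy, whereas errors in energy estimates grow with the volume. Moreover, the gas always contains a finite density of virtually broken pairs. We therefore construct a partition of unity that locates a real unpaired atom at an energy cost independent of the volume.

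The tools we borrow are IMS localization and Agmon weights [9], Hölder's inequality in imaginary time (used also in [8]), and the idea of a hierarchy of sparse defects [10]. The result does not reach the centre of a weakly coupled cloud, where there is a Fermi surface.

We set $\hbar=k_B=2m=1$ and $\varepsilon_B=2$, so that $\kappa=\sqrt{m\varepsilon_B}=1$, and write $\beta=1/T$. The symbol $\lesssim$ hides absolute constants.

## 2 Trapped two-dimensional Fermi gas with zero-range attraction

### 2.1 Model

We regularize on a square lattice of small spacing $a$ and write $\int dx=a^2\sum_x$. Let $K$ be the lattice version of $-\nabla^2$ and put $h=K+1$. The grand-canonical Hamiltonian is

$$H=H_0-\int\nu(x)n(x)\,dx,\qquad H_0=d\Gamma(h)-U\int b_x^\dagger b_x\,dx .\tag{1}$$

Here $d\Gamma$ denotes second quantization, $n$ is the density, $b_x=\psi_\downarrow(x)\psi_\uparrow(x)$, and $\nu=\mu+1-V$. The trap $V\ge0$ is arbitrary. The gas is enclosed in an arbitrarily large box with Dirichlet walls. The binding energy is fixed by

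$$U^{-1}=\int\frac{d^2p}{(2\pi)^2}\,\frac1{2h(p)} .$$

The operator $c_\sigma(u)$ annihilates an atom in the orbital $u$, so that $\|c_\sigma(u)\|=\|u\|$.

Let $f_{t,x}(y)=f_t(y-x)$ be the kernel of $e^{-th}$. For a state $\Psi$ put $E=\langle\Psi,H_0\Psi\rangle$, $\Phi_x=\frac U2b_x\Psi$, and

$$Q^\uparrow_{t,x}=c_\uparrow(hf_{t,x})\Psi-c^\dagger_\downarrow(f_{t,x})\Phi_x,\qquad Q^\downarrow_{t,x}=c_\downarrow(hf_{t,x})\Psi+c^\dagger_\uparrow(f_{t,x})\Phi_x .$$

Then

$$E=2\sum_\sigma\int dx\int_0^\infty dt\,\big(\|Q^\sigma_{t,x}\|^2+\|c_\sigma(f_{t,x})\Phi_x\|^2\big).\tag{2}$$

To verify this, expand the squares and use $\int dt\,\|f_t\|^2=1/U$, $\iint dx\,dt\,|hf\rangle\langle hf|=h/2$, and

$$b_x=\int_0^\infty dt\,[c_\downarrow(f_{t,x})c_\uparrow(hf_{t,x})+c_\downarrow(hf_{t,x})c_\uparrow(f_{t,x})].$$

The inequality $H_0\ge0$ is contained in [7]. We shall need the individual squares in (2).

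The same identity holds for any positive even symbol $h'$, with the corresponding coupling $U'$. For $h'=h+1$ we have $U'-U\gtrsim U^2$. For $h'=h+C_0-K^{3/4}$ with $C_0$ large we have $U'\ge U$, because $\int K^{3/4}/(hh')=O(C_0^{-1/4})$ while $\int C_0/(hh')\gtrsim1$. Hence

$$\int\|\Phi_x\|^2dx\lesssim E+\langle N\rangle,\qquad d\Gamma(K^{3/4})\lesssim H_0+N .\tag{3}$$

### 2.2 Energy of unpaired and crowded atoms

In a configuration $X$, let $e_i$ be the distance from atom $i$ to the nearest atom of opposite spin. Let $d_i\ge a$ be its distance to the second-nearest atom of either spin. Given $L\ge1$, call atom $i$ *good* if $e_i\le L$ and $d_i\ge5L$, and *bad* otherwise. Put

$$v_i=1(e_i>L)+1(d_i\le15L)+d_i^{-3/2}\,1(d_i<1).$$

Every bad atom has $v_i\ge1$.

**Lemma 1.** For all $L\ge1$,

$$\sum_i1(d_i\le L)\lesssim L^4H_0,\qquad\sum_iv_i\lesssim L^4H_0+e^{-cL}N .$$

*Proof.* For a family of vectors put $[\![Y]\!]^2=\int\|Y_x\|^2dx$, and write $Y\approx Y'$ if $[\![Y-Y']\!]^2\lesssim E$. This relation survives the application of uniformly bounded operators.

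*Step 1: $\Phi_x$ varies slowly.* Let $g_x$ be a normalized average of $f_{t,x}$ with a smooth weight supported in $1\le t\le2$. Put $g'=hg-\langle g,hg\rangle g$. Integration by parts shows that $hg$ and $g'$ are also averages of $f_t$. So (2) gives

$$c_\uparrow(hg_x)\Psi\approx c_\downarrow^\dagger(g_x)\Phi_x,\qquad c_\downarrow(hg_x)\Psi\approx-c_\uparrow^\dagger(g_x)\Phi_x ,$$

and $c_\sigma(G_x)\Phi_x\approx0$ for $G=g,hg,g'$. It follows that

$$c_\downarrow(g_x)c_\uparrow(hg_x)\Psi\approx\Phi_x .\tag{4}$$

Let $y=x+s$. The operators $A=c_\downarrow^\dagger(g_y)c_\uparrow(hg_y)$ and $A'=c_\downarrow(g'_x)c_\uparrow(hg_x)$ satisfy $A\Psi\approx A'\Psi\approx0$. The same is therefore true of

$$[A',A]=-\langle g_x',g_y\rangle\,c_\uparrow(hg_x)c_\uparrow(hg_y).$$

As $a\to0$, the coefficient $\langle g'_x,g_y\rangle$ tends to $-\frac14|s|^2\,\mathrm{Var}_g(h)+O(|s|^4)$. Thus it and $\langle g_x,hg_y\rangle$ are both bounded away from zero on a fixed small annulus of vectors $s$.

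For such $s$, Eq. (4) gives $c_\uparrow(hg_y)\Phi_x\approx0$. The same holds with the spins, or the two points, exchanged. Evaluating one vector in two orders now yields

$$\langle g_x,hg_y\rangle\Phi_x\approx c_\downarrow(hg_y)c_\uparrow(hg_x)\Psi\approx\langle g_x,hg_y\rangle\Phi_y .$$

Every lattice vector $s$ is a sum of $O(1+|s|)$ vectors from the annulus. Hence, for all $s$,

$$[\![\Phi_{x+s}-\Phi_x]\!]+[\![c_\uparrow(hg_x)\Phi_{x+s}]\!]\lesssim(1+|s|)E^{1/2}.\tag{5}$$

*Step 2: crowding.* Since $2\int_0^\infty he^{-2th}dt=1$,

$$\psi_\uparrow(y)\Psi=2\int_0^\infty dt\int ds\,f_t(s)\big[Q^\uparrow_{t,y-s}+c_\downarrow^\dagger(f_{t,y-s})\Phi_{y-s}\big].\tag{6}$$

We use the standard heat-kernel bounds $\|e^{c|s|}f_t\|_1\lesssim e^{-t/2}$ and $\|e^{c|s|}f_t\|_2\lesssim t^{-1/2}e^{-t/2}$, which are uniform in $a$. Let $T_y$ be a uniformly bounded operator that commutes or anticommutes with $c_\downarrow^\dagger$. By (6) and Minkowski's inequality,

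$$[\![T_y\psi_\uparrow(y)\Psi]\!]\lesssim E^{1/2}+\int dt\,\|f_t\|_2\int ds\,f_t(s)\,[\![T_y\Phi_{y-s}]\!].\tag{7}$$

Take $T_y=c_\uparrow(hg_{y-s'})$. Then (5) gives

$$[\![c_\uparrow(hg_x)\psi_\uparrow(x+s')\Psi]\!]\lesssim(1+|s'|)E^{1/2}.$$

Let $P_{x,L}$ project onto configurations with an $\uparrow$ atom within distance $L$ of $x$. It is bounded by the number of such atoms. Integrating the square of the last bound over $|s'|\le L$ and using (4), we find $[\![P_{x,L}\Phi_x]\!]\lesssim L^2E^{1/2}$.

Next take $T_y=P_{y,L}\le P_{y-s,L+|s|}$ in (7). The square of the left side counts the $\uparrow$ atoms with another $\uparrow$ atom within $L$. Let $M(L)$ be the number of atoms, of either spin, with an equal-spin neighbour within $L$. We obtain $M(L)\lesssim L^4H_0$. Among any three atoms two have equal spin, so $\sum_i1(d_i\le L)\le3M(2L)$. This proves the first claim.

*Step 3: short distances.* Let $\delta\le1$. Cover the plane by four shifted grids of squares of side $4\delta$, so that any two points within $\delta$ share a square. By the Pauli principle, at most one $\uparrow$ atom in a square occupies its constant orbital. If the square holds two or more $\uparrow$ atoms, at least half of them occupy nonconstant orbitals. Therefore

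$$\langle M(\delta)\rangle\lesssim\sup_{|s'|\le6\delta}[\![P_{y,6}(\psi_\uparrow(y+s')-\psi_\uparrow(y))\Psi]\!]^2+(\uparrow\leftrightarrow\downarrow).$$

Apply (6) to this difference. The kernel $f_t(s)$ is replaced by $f_t(s+s')-f_t(s)$, whose $L^1$ norm with weight $(1+|s|)^2$ is $\lesssim e^{-t/2}\min(1,\delta/\sqrt t)$. The estimate of Step 2 then gives $M(\delta)\lesssim\delta^2\ln^2(2/\delta)\,H_0$. Summing over dyadic $\delta$ yields $\sum_id_i^{-3/2}1(d_i<1)\lesssim H_0$.

*Step 4: isolated atoms.* Apply to (6) the projection onto configurations with no $\downarrow$ atom within $L$ of $y$. Only the part of $f_{t,y-s}$ outside that disc survives in $c_\downarrow^\dagger$. By the heat-kernel bounds and (3),

$$\sum_i1(e_i>L)\lesssim H_0+e^{-cL}(H_0+N).\qquad\square$$

### 2.3 Removing part of the gas without breaking pairs

We use the IMS formula in its lattice form. If $\chi(X)=(\chi_\alpha(X))$ is a real unit vector, then

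$$\sum_\alpha\langle\chi_\alpha\Psi,H\chi_\alpha\Psi\rangle\le\langle\Psi,(H+I)\Psi\rangle,\qquad I(X)=\frac1{2a^2}\sum_{X'}|\chi(X)-\chi(X')|^2 .\tag{8}$$

The last sum runs over the allowed configurations reached from $X$ by one hop.

Take $L$ large and put $w=L^8$, $R=L^{13}$ and $\eta=L^{-40}$. An overbar denotes the average over $r\ge0$ with density $R^{-1}e^{-r/R}$. Let $\mathcal F$ be the Fock space of the gas, and $\mathcal F_r$ that of the disc of radius $r+2w$ about a point $z$.

**Lemma 2.** Suppose that $\nu\le\eta$ within distance $d/2$ of $z$, where $d\ge C_L\ln(2+|\mu|)$. There are isometries $J_r:\mathcal F\to\mathcal F\otimes\mathcal F_r$ and a function $W_z(X)$ such that

$$H\ge\overline{J_r^\dagger\big(H\otimes1+1\otimes\eta\,d\Gamma(K^{3/4})\big)J_r}+W_z .\tag{9}$$

If some bad atom lies within $R$ of $z$, then $W_z\ge4\gamma$, where $\gamma=cL^{-4}$.

*Proof. The isometry.* Put $\delta_i=\min(d_i,4L)$ and $s_i=w(\delta_i/4L)^{1/2}\ge\delta_i$. Let $\alpha$ be a Lipschitz function equal to $0$ below $-1$ and to $\pi/2$ above $1$. Mark a random set $S$ of atoms in two stages.

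1. Mark each atom $i$ independently with probability $\cos^2\alpha\big((|x_i-z|-r)/s_i\big)$.
2. Each $\downarrow$ atom $k$ adopts the status of its nearest $\uparrow$ atom with probability $\cos^2\alpha(12e_k/\delta_k-5)$.

The second probability is $1$ if $e_k\le\delta_k/3$ and $0$ if $e_k\ge\delta_k/2$. Let $\chi_S(X)^2$ be the probability of $S$. Define $J_r\Psi=(\chi_S\Psi)_S$, with the marked atoms placed in the second factor. Atoms on the same site are never separated, so the interaction energy is unchanged. By (8),

$$J_r^\dagger(H\otimes1+1\otimes H)J_r\le H+I_r .$$

*The localization error.* With $\theta_i=e^{-|x_i-z|/R}$, we claim that

$$\overline{I_r}\lesssim\sum_i\theta_i\Big(\frac1{wR}+\frac wRv_i\Big).\tag{10}$$

The squared distance between square roots of probability vectors is subadditive over independent choices. It does not increase when variables are forgotten. So it suffices to sum the squared changes of the angles $\alpha$ under a hop. A second-stage choice matters only if the first-stage marks differ.

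The choices attached to atom $i$ therefore contribute only when $\big|r-|x_i-z|\big|\lesssim s_i$. This has probability $\lesssim\theta_is_i/R$. There are three cases.

- The motion of atom $i$ changes its first-stage angle by $\lesssim a/s_i$. This contributes $\lesssim\theta_i/(wR)$ if $\delta_i=4L$, and $\lesssim\theta_i(w/R)v_i$ otherwise.
- A hop of atom $j$, possibly $j=i$, changes $\delta_i$. The angles of $i$ change by $\lesssim a/\delta_i$, which contributes $\lesssim\theta_i(w/R)\delta_i^{-3/2}$. This case requires $d_i\le5L$ and $|x_i-x_j|\le2d_i$, hence $d_j\le3d_i$. For given $j$, packing allows only $O(1)$ such $i$ in each dyadic range of $d_i$. Their total is $\lesssim\theta_j(w/R)v_j$.
- The second-stage choice of $k$ changes while $\delta_k$ does not. Then $k$ is bad, only $O(1)$ hops are responsible, and the angle changes by $\lesssim a/\delta_k$. The contribution is $\lesssim\theta_k(w/R)v_k$. If $\delta_k<10a$, the same estimate covers a change of the nearest $\uparrow$ atom.

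This proves (10).

*The removed atoms.* Lemma 1 at scales $L$ and $L^5$, together with (3), gives

$$H_0\ge\eta\,d\Gamma(K^{3/4})+\sum_i\big[c_1L^{-4}v_i+c_1L^{-20}1(d_i\le L^5)-C\eta\big].$$

Apply this in the second factor. If $|x_i-z|\le r-3w$, then atom $i$ and all atoms within $L^5$ of it are marked. Its terms are then the same in $S$ as in $X$. This event has probability at least $\theta_i/2$, while $i\in S$ has probability at most $2\theta_i$. Using (10), we obtain (9) with

$$W_z=\sum_i\theta_i\big[c_2L^{-4}v_i+c_2L^{-20}1(d_i\le L^5)-CL^{-21}-2\nu_+(x_i)\big].$$

Within $d/2$ of $z$, the last term can be included in $CL^{-21}$. This error is absorbed by the second term when $d_i\le L^5$. The other atoms have density $\lesssim L^{-10}$, so they contribute $\lesssim R^2L^{-10}L^{-21}=L^{-5}$.

Beyond $d/2$ we use $\nu_+\le1+|\mu|$. Half of the $v_i$ term absorbs this for atoms with $d_i^{-3/2}\ge CL^4(2+|\mu|)$. By the same density argument, the rest contribute at most $C'_L(2+|\mu|)^{7/3}e^{-d/4R}\le L^{-5}$. Thus

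$$W_z\ge\tfrac12c_2L^{-4}\sum_i\theta_iv_i-CL^{-5},$$

which proves the lemma for large $L$. $\square$

## 3 Local density of states and photoemission spectrum

For a normalized orbital $u$, let $\rho_u(\omega)$ be the exact spectral function of $c_\sigma(u)$ in the Gibbs state of (1). It has total weight one, and $\omega$ is measured from $\mu$. When $u$ is localized at $x_0$, it is the LDOS at $x_0$ with the spatial resolution of $u$.

**Theorem.** There are absolute constants $c,C>0$ with the following property. Let $V\ge0$, $\mu$ and $T>0$ be arbitrary. Suppose that

$$\mu-V(x)\le-\big(\tfrac12-c\big)\varepsilon_B\quad\text{for }|x-x_0|\le d,\tag{11}$$

where $\kappa d\ge C\ln(2+|\mu|/\varepsilon_B)$. Then every normalized $u$ supported in $|x-x_0|\le1/\kappa$ satisfies

$$\limsup_{a\to0}\int_{|\omega|<c\varepsilon_B}\rho_u(\omega)\,d\omega\le C\exp\Big[-c\min\Big\{\frac{\varepsilon_B}T,\,(\kappa d)^{1/3}\Big\}\Big].\tag{12}$$

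If (11) holds everywhere, one may take $d=\infty$.

We set $x_0=0$. The proof first constructs a function of the positions that detects one extra atom, and then shows that this function is rarely large.

### 3.1 Detecting an extra atom

Configurations are now finite sets of labelled points of $\mathbb R^2$ with spins. The *norm* of a displacement is the $\ell^2$ norm of the displacements of all atoms. Let $\square(z,q)$ be the square with centre $z$ and half-side $q$. Define

$$D_0=L/10,\quad\ell_0=L^4,\qquad D_j=L^3B^{j-1},\quad\ell_j=D_j^3\quad(j\ge1).$$

Choose first $B$ and then $L$ as large even integers. For an absolute constant $C_*$, as large as needed below, we then have

$$\ell_{j+1}/\ell_j\ge C_*(D_{j+1}/D_j)^2,\qquad\ell_j\ge C_*D_{j+1}.\tag{13}$$

For $z\in\ell_j\mathbb Z^2$ we define closed sets $\mathcal C_j(z)$ of configurations recursively. We write $\Delta_j(z)$ for the distance from $X$ to $\mathcal C_j(z)$.

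- $\mathcal C_0(z)$: every atom in the interior of $\square(z,\ell_0)$ is good.
- $\mathcal C_{j+1}(z)$: $\Delta_j(z')\le D_j$ for all $z'\in\ell_j\mathbb Z^2\cap\square(z,\ell_{j+1})$.

Being a distance, $\Delta_j(z)$ has gradient at most one, however many atoms there are.

It is also local. By induction, membership in $\mathcal C_j(z)$ depends only on the atoms in $\square(z,2\ell_j)$. For $t\le\ell_j$, whether $\Delta_j(z)\le t$ depends only on those in $\square(z,3\ell_j)$. In this range a displacement raises $\Delta_j(z)$ by at most the norm of its part that starts or ends in $\square(z,3\ell_j)$.

**Lemma 3.** Let $J\ge1$, and let $Y$ be $X$ with one extra atom within distance $1$ of the origin. Then $\Delta_J(0)>2D_J$ for at least one of $X$ and $Y$.

*Proof.* Put $\square=\square(0,\ell_J/2)$. Call a configuration *$j$-regular* if $\Delta_j(z)\le2D_j$ for all $z\in\ell_j\mathbb Z^2\cap\square$. Suppose that both $X$ and $Y$ are $J$-regular.

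*Repair.* We first show that a $(j+1)$-regular configuration can be made $j$-regular by a displacement of norm $\lesssim D_{j+1}$ in each square of side $\ell_{j+1}$.

Divide the centres $z\in\ell_{j+1}\mathbb Z^2\cap\square$ into 16 classes according to $z/\ell_{j+1}$ modulo 4. Treat the classes in turn. Suppose that currently $\Delta_{j+1}\le t$ at all centres, with $t\lesssim D_{j+1}$. For each $z$ in the class, choose a displacement of norm at most $t$ into $\mathcal C_{j+1}(z)$.

By (13) and the pigeonhole principle, there is $q\in[\frac12\ell_{j+1},\frac34\ell_{j+1}]$ such that this displacement has norm at most $D_j$ on the frame $\square(z,q+8\ell_j)\setminus\square(z,q)$. Apply the displacement only to the atoms in $\square(z,q)$.

By locality, every $z'\in\ell_j\mathbb Z^2\cap\square(z,q+4\ell_j)$ now has $\Delta_j(z')\le2D_j$. At points outside all these squares, the validity of this inequality is unchanged. The bound $t$ increases to at most $3t$. After 16 rounds the configuration is $j$-regular.

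Iterating, we obtain $0$-regular configurations $\tilde X$ and $\tilde Y$. In each of them, every atom in $\square$ has a partner of opposite spin within $1.4L$, and all other atoms are at least $4.6L$ away.

*An alternating chain.* Start at the extra atom and follow partners alternately in $\tilde Y$ and $\tilde X$. The extra atom is absent from $\tilde X$, so the chain cannot close or stop until it leaves $\square$. Discard its first and last atoms. Any two consecutive atoms are then partners in one configuration but not in the other. Their separation thus differs by more than $3L$ between $\tilde X$ and $\tilde Y$.

Let $m_k^{(i)}\lesssim D_i$ be the total distance moved by atom $k$, in the two configurations, during the repair from level $i$ to level $i-1$. We construct subchains $\Gamma_j$ whose $\tilde X$-positions have diameter between $\ell_j/4$ and $\ell_j$, and which satisfy

$$\sum_{k\in\Gamma_j}\Big(\sum_{i>j}m_k^{(i)}\Big)^2\le D_j^2 .\tag{14}$$

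For $j=J$ take an initial piece of the chain; then (14) is empty.

Suppose $\Gamma_j$ is given, with $j\ge1$. Each of its atoms moves by $\lesssim D_j$ in total, so its steps have length $\lesssim D_j\ll\ell_{j-1}$. It stays in a bounded number of squares of side $\ell_j$. Hence $\sum_{i\ge j}m^{(i)}$ has norm $\lesssim D_j$ on $\Gamma_j$. Cut $\Gamma_j$ into $\gtrsim\ell_j/\ell_{j-1}$ disjoint pieces of the next required diameter. By (13), one of them satisfies (14) at level $j-1$.

On $\Gamma_0$, no atom moves by more than $D_0=L/10$. This contradicts the change of $3L$ between consecutive atoms. $\square$

### 3.2 Locating a bad atom

We may restrict the particle number to $N\le N_{\max}$, take $a\to0$, and then let $N_{\max}\to\infty$. Indeed, at fixed box, $\mu$ and $T$, Eq. (3) bounds $\mathrm{Tr}\,e^{-\beta H+N}$ uniformly in $a$. By Hölder's inequality, the omitted sectors contribute $O(e^{-N_{\max}})$ to the Green's functions below.

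For a fixed smooth $\chi$, the error $I$ in (8) then tends uniformly to $|\nabla\chi|^2$. We replace each $\Delta_j$ by a symmetric mollification $\tilde\Delta_j$ with $|\tilde\Delta_j-\Delta_j|\le1$ and $|\nabla\tilde\Delta_j|\le1$.

We use Hölder's inequality for the Schatten norms $\|\cdot\|_p$, and three standard matrix facts [11,12]:

- $\|e^A\|_p\le\|e^{(A+A^\dagger)/2}\|_p$.
- $\ln\mathrm{Tr}\,e^{-A}$ is convex and decreasing in Hermitian $A$.
- $\mathrm{Tr}\,e^{-\mathcal J^\dagger A\mathcal J}\le\mathrm{Tr}\,\mathcal J^\dagger e^{-A}\mathcal J$ for an isometry $\mathcal J$.

Let $0\le\varphi\le1$ vanish below $1/4$ and equal $1$ above $1/2$, with $\varphi$ and $\sqrt{1-\varphi^2}$ smooth. Put $\chi=\varphi(\tilde\Delta_J(0)/D_J)$ and $Z=\mathrm{Tr}\,e^{-\beta H}$. From now on $L$ is fixed, and constants may depend on it. With $c\le\eta/2$, hypothesis (11) implies $\nu\le\eta$ on $|x|\le d$.

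**Lemma 4.** If $\beta\ge1$ and $d\ge C\ell_J$, then under the hypotheses of the theorem

$$\mathrm{Tr}\,e^{-\beta(H-4\gamma\chi^2)}\le CD_J^7\,e^{\beta\gamma}Z .\tag{15}$$

*Proof.* Put $z_J=0$. Where $\chi\ne0$, we have $\Delta_J(z_J)>0$. Whenever $\Delta_{j+1}(z_{j+1})>0$, some $z_j\in\ell_j\mathbb Z^2\cap\square(z_{j+1},\ell_{j+1})$ has $\Delta_j(z_j)>D_j$.

For $j=J-1,\dots,1$, select $z_j$ from this square with amplitude proportional to $\varphi(\tilde\Delta_j(z_j)/D_j)$. At least one of these weights equals $1$, so the normalization is harmless. Every selected point has $\Delta_j(z_j)>0$. In particular, there is a bad atom within $3\ell_1<R$ of $z_1$.

Let $\chi_\alpha$ be $\chi$ times the product of the amplitudes along $\alpha=(z_{J-1},\dots,z_1)$. Then $\sum_\alpha\chi_\alpha^2=\chi^2$, and there are at most $D_J^7$ sequences. Complete the partition with $\sqrt{1-\chi^2}$.

The squared gradients of successive normalized choices add. Their total is bounded by an absolute constant times

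$$D_J^{-2}+\sum_{j\ge1}B^6D_j^{-2}\lesssim B^6L^{-6}.$$

For large $L$ this is less than $\gamma/2$, **independently of $J$**.

Apply (8), and then Lemma 2 at $z_1$ on each branch. We obtain

$$H-4\gamma\chi^2+\gamma\ge\overline{\mathcal J_r^\dagger\mathcal A_r\mathcal J_r},\qquad\mathcal A_r=H\oplus\bigoplus_\alpha\big(H\otimes1+1\otimes\eta\,d\Gamma(K^{3/4})\big),$$

where $\mathcal J_r$ is an isometry. The second factors describe free fermions in a disc of radius $r+2w$. For $\beta\ge1$, their partition function $Z_r$ obeys $\ln Z_r\le C(1+r)^2$. Thus $\mathrm{Tr}\,e^{-\beta\mathcal A_r}\le Z(1+D_J^7Z_r)$. Convexity in the average over $r$ gives (15). $\square$

### 3.3 Proof of the theorem

Let $L^3\le\tau\le\min(\beta/2,\,cd^{1/3})$. Choose $J$ with $\tau\le D_J\le B\tau$; then Lemma 4 applies. Define the weight

$$F=2\gamma\tau\,\varphi\big(\tilde\Delta_J(0)/2D_J\big).$$

It satisfies $0\le F\le2\gamma\tau\chi^2$ and $|\nabla F|^2\lesssim\gamma^2$, so $|\nabla F|^2\le\gamma/2$. Let $\Pi$ be the projection onto $\Delta_J(0)>2D_J$. There $F=2\gamma\tau$.

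For $0\le s\le\tau/2$ put $F_s=2sF/\tau$. The operator $O(s)=e^{F_s}e^{-sH}$ solves $O'=A(s)O$, with $A(s)=2F/\tau-e^{F_s}He^{-F_s}$. For small $a$,

$$\tfrac12(A+A^\dagger)\le-H+4\gamma\chi^2+\gamma .$$

Write $O(\tau/2)$ as a Trotter product and take $p=2\beta/\tau\ge4$. Hölder's inequality and the matrix facts above give

$$\|e^Fe^{-\tau H/2}\|_p\le\big(\mathrm{Tr}\,e^{-\beta(H-4\gamma\chi^2-\gamma)}\big)^{1/p}.$$

By (15),

$$\|\Pi e^{-\tau H/2}\|_p\le C\tau^2e^{-\gamma\tau}Z^{1/p}.\tag{16}$$

Let $o$ be either $c_\sigma^\dagger(u)$ or $c_\sigma(u)$. Lemma 3 says that $(1-\Pi)o(1-\Pi)=0$. Hence

$$o=\Pi o+(1-\Pi)o\,\Pi .$$

Insert this into the imaginary-time Green's function

$$G_o(\tau)=Z^{-1}\big\|e^{-\tau H/2}\,o\,e^{-(\beta-\tau)H/2}\big\|_2^2 .$$

In each of the two terms, $\Pi$ stands next to a factor $e^{-\tau H/2}$; for the second term this uses $\tau\le\beta/2$. Apply (16) to that pair. Every remaining factor is bounded by $\|e^{-sH}\|_{\beta/s}=Z^{s/\beta}$ or by $\|o\|\le1$. Hölder's inequality yields

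$$G_o(\tau)\le C\tau^4e^{-2\gamma\tau}\le C'e^{-\gamma\tau}.\tag{17}$$

For $\tau<L^3$, the last bound follows from $G_o\le1$.

Finally, with $n_F$ the Fermi function, the Lehmann representation gives

$$G_{c^\dagger}(\tau)+G_c(\tau)=\int\rho_u(\omega)\big[(1-n_F)e^{-\omega\tau}+n_Fe^{\omega\tau}\big]d\omega\ \ge\ e^{-\gamma\tau/2}\int_{|\omega|<\gamma/2}\rho_u\,d\omega .$$

Taking $\tau=\min(\beta/2,cd^{1/3})$ in (17) proves (12). $\square$

### 3.4 Spatial extent of the pseudogap and photoemission

Consider $V=m\Omega^2r^2/2$. If $\mu\le-(\frac12-c)\varepsilon_B$, the bound $Ce^{-c\varepsilon_B/T}$ holds at every point, for every trap frequency and temperature. This is the strong-coupling regime of Ref. [2], in which $\mu(T_c)\to-\varepsilon_B/2$. No definition of $T_c$ is needed. As $T\to0$, the pseudogap becomes a true gap whose width is bounded below independently of the size of the cloud.

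For larger $\mu$, define $r_*$ by

$$m\Omega^2r_*^2/2=\mu+(\tfrac12-c)\varepsilon_B .$$

The theorem applies at $r>r_*$ with $d=r-r_*$, however dense or weakly coupled the interior is. In the large-cloud limit $\Omega\to0$ at fixed $r/r_*>1$, we have $d\to\infty$ and recover the Arrhenius bound.

Condition (11) includes degenerate matter of positive density. For constant small $\nu>0$, placing one pair in each Dirichlet cell of area $C/\nu$ gives a ground-state energy per area of at most $-c\nu^2$. Since $H\ge-\nu N$, the ground-state density is $\gtrsim\nu$.

The local photoemission spectrum is $\rho_u(\omega)n_F(\omega)$. By (12) and the Fermi factor, its weight at $\omega>-c\varepsilon_B$ obeys a bound of the same form. A free atom in the region would appear at $\omega\ge V-\mu\ge(\frac12-c)\varepsilon_B$. Up to exponentially small weight, the emission from this region therefore lies at least $\varepsilon_B/2$ below the free-atom branch. This establishes, for that region, the separation of branches found in Ref. [2].

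## 4 Summary

We have proved that the trapped two-dimensional zero-range Fermi gas has an exponentially deep pseudogap wherever the local chemical potential is below $-(\frac12-c)\varepsilon_B$. The bound concerns the exact real-frequency spectral weight. It holds at all temperatures, uniformly in the atom number, and makes no assumption about superfluid order or about the gapless pair excitations.

Two limitations remain. The constant $c$ is small and has not been optimized; we expect the true half-width to approach $\varepsilon_B/2$ at low density. The method also does not apply in the presence of a Fermi surface, so the dip reported in Ref. [2] at the centre of a weakly coupled cloud is not proved here.
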